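\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Nc}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
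\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Swan}{Swan}
\DeclareMathOperator{\drop}{drop}

\title[Sums of trace functions beyond the Davenport--Erd\H{o}s range]{Gaussian distribution of sums of trace functions beyond the Davenport--Erd\H{o}s range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sums of an $\ell$-adic trace function over the translates of a set $I\subset\F_q$ are known to be asymptotically Gaussian when $|I|=q^{o(1)}$. We extend this to $|I|\le q^{1-\varepsilon}$ when $I$ is an interval of $\F_q=\F_r[T]/(P)$, provided that $r$ and $\deg P$ tend to infinity, at arbitrary rates. There is no averaging over the modulus or the function, and no monodromy group has to be computed. The result applies to every nontrivial multiplicative character and to Kloosterman sums. For a fixed field $\F_r$, large in terms of the order of the moment, we obtain the moments with a power saving. The main step is a bound for sums of products of short sums.
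\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\F_q$ be a finite field of characteristic $p$. Given $t:\F_q\to\C$ and $I\subset\F_q$, write $S(t,I)=\sum_{y\in I}t(y)$. If $t$ oscillates, this sum should have size about $\sqrt{|I|}$, and one may ask for the law of
\begin{equation}\label{eq:RV}
\tilde S(t,I+x)=\frac{S(t,I+x)}{\sqrt{|I|}}
\end{equation}
when $x$ is uniform in $\F_q$.

\subsection{Known ranges}
The following results are known.
\begin{itemize}[leftmargin=*]
\item Davenport and Erd\H{o}s \cite{DE} proved that \eqref{eq:RV} is asymptotically Gaussian for the Legendre symbol modulo $p$ and intervals of length $H\to\infty$ with $\log H=o(\log p)$. Mak--Zaharescu \cite{MZ} and Lamzouri \cite{Lam} treated other character sums in the same range.
\item Perret-Gentil \cite{PG} proved the same statement for all finite fields, for arbitrary sets with $\log|I|=o(\log q)$, and for ``coherent'' families of trace functions. These come from Kummer sheaves (subject to a compatibility condition with $I$) or from sheaves with classical monodromy groups.
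\item Lamzouri conjectured that $H=o(p/\log p)$ suffices for Dirichlet characters. Harper \cite{Har} showed that this fails for $H=p/(\log p)^A$. He tentatively conjectured that $\log(p/H)/\log\log p\to\infty$ suffices, and proved the Gaussian limit for almost all characters when $p^{1-o(1)}\le H=o(p)$.
\end{itemize}
None of these limit theorems reaches $|I|=q^\alpha$ with $0<\alpha<1$ fixed. If the moment of order $s$ is expanded and the Riemann hypothesis is applied to each term, the error is $|I|^{s/2}q^{-1/2}$. This is small only for $s<1/\alpha$.

\subsection{Polynomial intervals}
We treat this intermediate range for intervals of polynomials. Let $q=r^e$ with $r$ a prime power. Let $\theta$ be \emph{any} generator of $\F_q$ over $\F_r$, with minimal polynomial $P$, so that $\F_q=\F_r[T]/(P)$. For $0\le m\le e$ we put
\[V_m=\{h(\theta): h\in\F_r[T],\ \deg h<m\},\qquad n=e-m,\qquad N=r^n=q/|V_m|.\]
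This notation is kept throughout. The translates of $V_m$ are the usual short intervals of function field arithmetic. For $r=p$, they are boxes in $\F_p^e$, as in \cite[Example 1.1]{PG}.

For large $r$, Sawin and Shusterman proved an upper bound close to square-root cancellation for $S(t,V_m+x)$, and deduced an asymptotic formula for the variance \cite[Theorems 1.3 and 1.6]{SS}. We determine the higher moments and the limit law. Consider for instance multiplicative characters and the Kloosterman sums
\[\Kl_{\nu}(x)=\frac{(-1)^{\nu-1}}{q^{(\nu-1)/2}}\sum_{\substack{x_1,\dots,x_\nu\in\F_q^\times\\x_1\cdots x_\nu=x}}\exp\Big(\frac{2\pi i}{p}\tr_{\F_q/\F_p}(x_1+\dots+x_\nu)\Big).\]

\begin{theorem*}
Fix $\varepsilon>0$ and $\nu\ge2$, and let $q=r^e$ be odd. Let $t$ be a nontrivial multiplicative character of $\F_q$, or $t=\Kl_\nu$. If
\[r\to\infty,\qquad e\to\infty,\qquad 1<|V_m|\le q^{1-\varepsilon},\]
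then $\tilde S(t,V_m+x)$ converges in law to a standard real Gaussian (for quadratic characters and even $\nu$) or to a standard complex Gaussian (for non-real characters and odd $\nu$). For characters and for $\Kl_2$, it suffices that $m\ge1$, $n\to\infty$ and $\log(2e/n)=o(\log r)$.
\end{theorem*}

The size of $r$ may grow arbitrarily slowly with $e$. For characters, this is the analogue over $\F_r[T]$ of the conjecture of Lamzouri and Harper in the range $H\le q^{1-\varepsilon}$, under the additional assumption $r\to\infty$. The general statements are in Section \ref{sec:statements}.

\subsubsection{Examples}
The results also cover sums of $\chi(g(x))$, hypergeometric sums, and point counts in families of hyperelliptic curves. They do not cover Birch sums, for which the conclusion is false in this range. See Section \ref{sec:examples}.

\subsubsection{What is not proved}
For fixed $r$ we obtain only finitely many moments, their number tending to infinity with $r$. The limit law for fixed $r$ remains open, and so does the original conjecture modulo primes. The condition $e\to\infty$, on the other hand, is necessary (Proposition \ref{prop:limits}).

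\section{Statement of the results}\label{sec:statements}

\subsection{Trace functions and Fourier transforms}
Fix a prime $\ell\ne p$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\C$. By a \emph{sheaf over $\F_q$} we mean a constructible $\overline{\mathbb Q}_\ell$-sheaf $\Fc$ on $\A^1/\F_q$ without nonzero sections of finite support. It has a trace function $t_\Fc$ on each finite extension $\kappa$ of $\F_q$. Let $\Sing(\Fc)\subset\overline\F_q$ be the set of \emph{finite} points where $\Fc$ is not lisse, let $\drop_x\Fc=\rank\Fc-\dim\Fc_x$, and put
\[\cond\Fc=\rank\Fc+|\Sing(\Fc)|+\sum_{x\in\PP^1(\overline\F_q)}\Swan_x\Fc.\]
A middle extension is called pure if it is pointwise pure where it is lisse. If it is pure of weight $0$, its dual $\Fc^\vee$ has trace function $\overline{t_\Fc}$.

Fix a nontrivial additive character $\psi_0$ of $\F_r$. We use the character
\[\psi(x)=\psi_0\big(\tr_{\F_q/\F_r}(x/P'(\theta))\big)\]
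of $\F_q$, and extend it to finite \'etale $\F_q$-algebras by composing with the trace. On such an algebra $R$, we put $\hat t(y)=|R|^{-1/2}\sum_{x\in R}t(x)\psi(-xy)$. The symbol $\E$ denotes an average.

The next definition lists the hypotheses used in \cite{SS}.

\begin{definition}
A sheaf over $\F_q$ is \emph{moderate} if it is mixed of weights $\le0$, its breaks at $\infty$ are at most $1$, and its geometric monodromy representation has no constituent $\Lc_{\psi(bX)}$ with $b\in\overline\F_q$.
\end{definition}

We use the following properties of the $\ell$-adic Fourier transform; see \cite[Chapter 8]{GKM}, \cite[7.3--7.4]{ESDE} and \cite[2.3--2.4]{Lau}.

\begin{proposition}\label{prop:FT}
Let $\Fc$ be moderate. There is a sheaf $\hat\Fc$ over $\F_q$, mixed of weights $\le0$ and with breaks at most $1$ at $\infty$, whose trace function on every finite extension of $\F_q$ is $-\hat t_\Fc$. Its rank is
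\[\varrho(\Fc)=\sum_{x\in\overline\F_q}(\drop_x\Fc+\Swan_x\Fc).\]
If $\Fc$ is a geometrically irreducible middle extension, pure of weight $0$, then so is $\hat\Fc$. In that case $\hat\Fc$ is moderate and its Fourier transform is $[x\mapsto-x]^*\Fc$.
\end{proposition}

In the last case, the rank formula applied to $\Fc$ and to $\hat\Fc$ gives
\begin{equation}\label{eq:sing}
\Sing(\Fc)\ne\varnothing,\qquad \cond\hat\Fc\le3(\cond\Fc)^2.
\end{equation}

\subsection{Admissible families}

\begin{definition}\label{def:adm}
A geometrically irreducible middle extension $\Fc$ over $\F_q$, pure of weight $0$, is \emph{admissible} if:
\begin{enumerate}
\item (Breaks) Its breaks at $\infty$ are at most $1$.
\item (No symmetry) For $(a,b)\in\overline\F_q^{\,2}\setminus\{0\}$, the sheaf $[+a]^*\Fc\otimes\Lc_{\psi(bX)}$ is geometrically isomorphic to neither $\Fc$ nor $\Fc^\vee$.
\end{enumerate}
It is of \emph{real type} if $t_\Fc$ is real on $\F_q$, and of \emph{complex type} if it is not geometrically self-dual. An \emph{admissible family} is a sequence of admissible sheaves with bounded conductors, all of real type or all of complex type.
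\end{definition}

Artin--Schreier sheaves $\Lc_{\psi(bX)}$ violate (2), so admissible sheaves are moderate. We write $\Nc$ for the centered Gaussian variable in $\C\cong\mathbb R^2$ with covariance matrix
\[\begin{pmatrix}1&0\\0&0\end{pmatrix}\ \text{for the real type},\qquad\frac12\begin{pmatrix}1&0\\0&1\end{pmatrix}\ \text{for the complex type}.\]

\subsection{Qualitative version}
In the next statement, $r$, $e$, $\theta$ and $m$ may all vary with $q$.

\begin{theorem}\label{thm:qual}
Let $(\Fc_q)_q$ be an admissible family with trace functions $t_q$, and let $I_q\subset\F_q$ with $|I_q|\to\infty$. Assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\log|I_q|=o(\log q)$;
\item $I_q$ is a union of $M$ cosets of $V_m$, where
\[n\to\infty,\qquad \log\frac{2e}n+\frac en\log\varrho(\Fc_q)=o(\log r),\qquad\log M=o(\log N).\]
\end{enumerate}
Then $\tilde S(t_q,I_q+x)$ converges in law to $\Nc$. In particular, this holds for unions of $q^{o(1)}$ cosets of $V_m$ whenever $r,e\to\infty$ and $m\le(1-\varepsilon)e$.
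\end{theorem}

Case (a) is the range of \cite{PG}, with the hypotheses on monodromy replaced by Definition \ref{def:adm}. Case (b) is the new range. It allows intervals whose length is not a power of $r$:

\begin{corollary}\label{cor:lex}
Let $r=p$, and identify $\sum_{i<e}a_i\theta^i\in\F_q$ with the integer $\sum_{i<e}a_ip^i$, where $0\le a_i<p$. For an admissible family, $\tilde S(t_q,[0,H)+x)$ converges in law to $\Nc$ when $p,e,H\to\infty$ with $H\le q^{1-\varepsilon}$.
\end{corollary}

\subsection{Quantitative version}
Theorem \ref{thm:qual} follows from asymptotics for the moments.

\begin{theorem}\label{thm:quant}
For all integers $s,c\ge1$ there is $\eta>0$ with the following property. Let $\Fc$ be admissible, of real or complex type, with $\cond\Fc\le c$. Let $I\subset\F_q$ be nonempty, let $s_1+s_2=s$, and put
\[\mathrm{Err}=\E_x\Big(\tilde S(t_\Fc,I+x)^{s_1}\overline{\tilde S(t_\Fc,I+x)}^{s_2}\Big)-\E\big(\Nc^{s_1}\overline\Nc^{s_2}\big).\]
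\begin{enumerate}
\item If $|I|\le q^{1/(s+1)}$, then $\mathrm{Err}\ll_{s,c}|I|^{-1/2}$.
\item If $I$ is a union of $M$ cosets of $V_m$ with $m<e$, and
\begin{equation}\label{eq:hyp}
\max\big(M,\ r,\ \varrho(\Fc)^e,\ (2e/n)^n\big)\le N^\eta,
\end{equation}
then $\mathrm{Err}\ll_{s,c}|I|^{-1/2}+N^{-\eta}$.
\end{enumerate}
\end{theorem}

For $I=V_m$ with $m\le(1-\varepsilon)e$, condition \eqref{eq:hyp} holds once $r$ and $e$ exceed a constant depending on $s,c,\varepsilon$. So the theorem applies to a \emph{fixed} large $r$ as $\deg P\to\infty$.

\subsection{Sums of products of short sums}
Write $W(x)=\tilde S(t_\Fc,V_m+x)$. A star, as in $W^*$, denotes a function or its complex conjugate, chosen independently at each occurrence. Our main estimate is an analogue for $W$ of the bounds for sums of products of trace functions in \cite{FKM}.

\begin{theorem}\label{thm:products}
Let $\Fc$ be admissible with $\cond\Fc\le c$, and let $m<e$. Let $u_1,\dots,u_s\in\F_q$ satisfy $u_1-u_j\notin V_m$ for all $j\ne1$. Then
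\[\Big|\E_{x\in\F_q}\prod_{j=1}^sW^*(x+u_j)\Big|\le\Big(\varrho(\Fc)^e\,(Ce/n)^n\Big)^s\ r^{\frac{s^2}2-\frac{\min(m,n)}{8s}},\]
where $C$ depends only on $c$.
\end{theorem}

The saving is far from square-root cancellation. It suffices because a long interval can be cut into a small power of $q$ subintervals. The sums over these then behave like independent variables.

\section{Sums over affine subspaces}\label{sec:tools}

\subsection{Complete sums}

\begin{lemma}\label{lem:complete}
Let $\Fc$ be admissible with $\cond\Fc\le c$. Put $t=t_\Fc$ and $\Delta=\Sing(\Fc)-\Sing(\Fc)$, and let $\kappa/\F_q$ be a finite extension.
\begin{enumerate}
\item For $(a,b)\in\kappa^2\setminus\{0\}$ we have $\E_{x\in\kappa}\,t^*(x+a)t^*(x)\psi(bx)\ll_c|\kappa|^{-1/2}$. The same bound holds for $\E|t|^2-1$, and for $\E\,t^2$ if $\Fc$ is of complex type.
\item If $b,a_1,\dots,a_s\in\kappa$ and $a_1-a_j\notin\Delta$ for all $j\neq1$, then
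\[\E_{x\in\kappa}\,\psi(bx)\prod_{j=1}^st^*(x+a_j)\ll_{s,c}|\kappa|^{-1/2}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
By Deligne's theorem \cite{Del2}, each average is the trace of Frobenius on the geometric coinvariants of the corresponding tensor product, up to the stated error. Part (1) follows from Schur's lemma. In (2), nonzero coinvariants would make the dual of the first factor $[+a_1]^*\Fc$ or $[+a_1]^*\Fc^\vee$ a quotient of the product of the remaining factors. By \eqref{eq:sing} there is $\xi\in\Sing(\Fc)$. At $\xi-a_1$ the first factor is ramified and the others are not, so this is impossible.
\end{proof}

\subsection{Extension of scalars}
Let $k$ be a finite extension of $\F_r$. We always write
\[Q=|k|,\qquad R=\F_q\otimes_{\F_r}k=k[T]/(P)=\prod_vk_v,\]
where the $k_v$ are finite extensions of $\F_q$. For a sheaf $\Fc$ over $\F_q$ and $x\in R$, put $t_\Fc(x)=\prod_vt_\Fc(x_v)$.

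The set $R$ consists of the $k$-points of an affine space of dimension $e$ over $\F_r$. Over $\overline\F_r$ this space has coordinates $x(\alpha)$, indexed by the roots $\alpha$ of $P$. The external tensor product of the $e$ conjugates of $\Fc$ descends to $\F_r$ (tensor induction). The Frobenius of $k$ permutes cyclically the factors above each $v$, so the trace function of this sheaf on $R$ is $t_\Fc$.

We keep the name of a linear space after extending scalars. Thus $V_m$ also denotes the polynomials of degree $<m$ in $R$. For a $k$-subspace $U\subset R^s$, let $U^\perp$ be its annihilator under $(z,y)\mapsto\psi(z\cdot y)$. Euler's identity $\tr_{\F_q/\F_r}(\theta^i/P'(\theta))=0$ for $0\le i\le e-2$ gives $V_m^\perp=V_{e-m}$. In particular, over $\F_q$,
\begin{equation}\label{eq:W}
W(x)=N^{-1/2}\sum_{y\in V_n}\hat t_\Fc(y)\psi(xy).
\end{equation}
If $f:R^s\to\C$ has inverse Fourier transform $\check f$, Poisson summation gives
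\begin{equation}\label{eq:poisson}
\frac1{|U|}\Big|\sum_{y\in U}f(b+y)\psi(z\cdot y)\Big|^2=\frac1{|U^\perp|}\Big|\sum_{x\in U^\perp}\check f(z+x)\psi(-b\cdot x)\Big|^2.
\end{equation}
The same formula holds with a field $\kappa$ in place of $R$.

\medskip\noindent\textbf{Convention.}
From here to the end of Section \ref{sec:products}, implied constants may depend on all the fixed data, including $r$, $e$ and the sheaves. They do not depend on the varying finite field, or on points with coordinates in it. Lemmas \ref{lem:betti} and \ref{lem:mean} will replace them by explicit constants.

\subsection{Betti numbers}

\begin{lemma}\label{lem:betti}
Let $\Fc_1,\dots,\Fc_E$ be sheaves of rank at most $\varrho$ and conductor at most $c$, where $\varrho\geq1$. Let $l_0,\dots,l_E$ be affine-linear functions on an affine space $U/\overline\F_q$ of dimension at most $d$. For $0<\tau\le1$,
\[\sum_i\dim H^i_c\Big(U,\ l_0^*\Lc_\psi\otimes\bigotimes_{a=1}^El_a^*\Fc_a\Big)\le(\varrho+3c^2\tau)^E\tau^{-d}.\]
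For $E=se$, $d=sn$ and $\tau=n/e$, this is at most $(\varrho^e(Ce/n)^n)^s$ with $C=\exp(3c^2)$.
\end{lemma}
\begin{proof}
Let $h(E,d)$ be the supremum of the left-hand side. We have $h(0,d)\le1$ and $h(E,0)\le\varrho^E$, so it suffices to prove
\begin{equation}\label{eq:rec}
h(E,d)\le\varrho\,h(E-1,d)+3c^2\,h(E-1,d-1).
\end{equation}
The required bound is clear if $l_E$ is constant. Otherwise, let $\Kc$ be the image under $Rl_{E!}$ of the product of all factors except the last. We must bound the total Betti number of $\Fc_E\otimes\Kc$ on $\A^1$.

Let $\pi$ run over the simple constituents, with multiplicity, of the perverse cohomology sheaves of $\Kc$. Let $\hat\pi$ be the Fourier transform of $\pi$. Taking a general stalk of $\Kc$ and of its Fourier transform, we see that the generic ranks satisfy
\[\sum_\pi\rank\pi\le h(E-1,d-1),\qquad\sum_\pi\rank\hat\pi\le h(E-1,d).\]
So \eqref{eq:rec} follows if $\Fc_E\otimes\pi$ has total Betti number at most $\varrho\rank\hat\pi+3c^2\rank\pi$. This is clear for punctual $\pi$.

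Otherwise $\pi=\Hc[1]$ for a middle extension $\Hc$. Put $a(\Hc)=\sum_{x\in\A^1}\drop_x\Hc+\sum_{x\in\PP^1}\Swan_x\Hc$, so that $-\chi_c(\A^1,\Hc)=a(\Hc)-\rank\Hc$. Twisting by a general $\Lc_{\psi(bX)}$ does not decrease $\Swan_\infty$, whence $a(\Hc)-\rank\Hc\le\rank\hat\pi$. Moreover
\[a(\Fc_E\otimes\Hc)\le a(\Hc)\rank\Fc_E+a(\Fc_E)\rank\Hc,\qquad a(\Fc_E)\le c^2.\]
Thus $-\chi_c(\Fc_E\otimes\Hc)\le\varrho\rank\hat\pi+c^2\rank\Hc$. The claim follows, since $H^0_c=0$ and $\dim H^2_c\le c\rank\Hc$.
\end{proof}

\subsection{From mean squares to individual values}
We say that a complex is \emph{lisse at} a point if all its cohomology sheaves are lisse near that point. The next lemma is a standard form of the principle that mean squares detect weights; compare \cite[Chapter 1]{MMP}.

\begin{lemma}\label{lem:mean}
Let $Y$ be a smooth geometrically connected variety over a finite field $k_0$, and let $O\subset Y$ be dense and open. Let $\Kc$ be a mixed complex on $Y$ with trace function $\Theta$, and let $h$ be the total dimension of its generic stalk. Suppose that
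\[Q^{-\dim Y}\sum_{y\in O(k)}|\Theta(y)|^2\ll Q^w\]
for all finite extensions $k/k_0$. Then $|\Theta(y)|\le hQ^{w/2}$ for all $k$ and all $y\in Y(k)$ at which $\Kc$ is lisse.
\end{lemma}
\begin{proof}
On the open set where $\Kc$ is lisse, write its class as $\sum_in_i[\Lc_i]$. Here the $\Lc_i$ are pairwise non-isomorphic irreducible lisse sheaves and $n_i\ne0$. Each $\Lc_i$ is pure, and $\sum|n_i|\rank\Lc_i\le h$. If the sum is nonempty, let $w_0$ be the largest weight. By the trace formula and \cite{Del2}, as $[k:k_0]\to\infty$,
\[Q^{-\dim Y-w_0}\sum_{y\in O(k)}|\Theta(y)|^2=\sum_{i,j}n_in_j\tr\big(\mathrm{Frob}_k\mid(\Lc_i\otimes\Lc_j^\vee)_{\pi_1^{\mathrm{geom}}}\big)+o(1),\]
where $i,j$ run over the constituents of weight $w_0$. The tensor products are semisimple and the eigenvalues on the right have modulus $1$. By Schur's lemma, the Ces\`aro mean of the right-hand side over $[k:k_0]$ is $\sum n_i^2\ge1$. Hence $w_0\le w$.
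\end{proof}

When $Y$ is a point, the lemma turns a bound with an unspecified constant into one whose constant is a Betti number. We also need a version with parameters.

\begin{lemma}\label{lem:family}
Let $Z$ be a variety and $Y$ an affine space over $k_0$. Let $\Kc$ be a mixed complex on $Z\times Y$ with trace function $\Theta$. If $\sum_{z\in Z(k)}\E_{y\in Y(k)}|\Theta(z,y)|^2\ll Q^w$ for all $k/k_0$, then
\[\sum_{z\in Z(k)}\max_y|\Theta(z,y)|^2\ll Q^w,\]
where the maximum is over those $y\in Y(k)$ at which $\Kc|_{\{z\}\times Y}$ is lisse, and is $0$ if there are none.
\end{lemma}
\begin{proof}
By induction on $\dim Z$, we may remove closed subsets of smaller dimension. So we may assume that $Z$ is smooth and connected. Replacing $k_0$ by the field of constants of $Z$, we may assume that it is geometrically connected.

By Lemma \ref{lem:mean}, we have $|\Theta|^2\ll Q^{w-\dim Z}$ on a dense open set $O\subset Z\times Y$, over all finite extensions. Replace $Z$ by the image of $O$, which is open. For $z\in Z(k)$, the fiber $O_z$ is dense in $Y$. Apply Lemma \ref{lem:mean} to $\{z\}\times Y$ over the base field $k$. It gives $\max_y|\Theta(z,y)|^2\le h^2Q^{w-\dim Z}$, where $h$ bounds the total dimensions of the stalks of $\Kc$. Now sum over $z$.
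\end{proof}

\subsection{Translating an affine subspace}
Sawin and Shusterman \cite[Section 2]{SS} observed that a sheaf with breaks at most $1$ is locally invariant under translations at $\infty$. We include a proof.

\begin{lemma}\label{lem:transl}
Let $\Fc$ be a constructible sheaf of finite abelian $\ell$-groups on $\A^1/\overline\F_q$, extended by zero to $\PP^1$. Let $z_0$ be a point of $\A^1$ where $\Fc$ is locally constant, or let $z_0=\infty$ and assume that the upper ramification groups of index $>1$ act trivially there. Then the pullbacks of $\Fc$ by $(z,v)\mapsto z$ and $(z,v)\mapsto z+v$ are isomorphic \'etale locally at $(z_0,0)\in\PP^1\times\A^1$. The isomorphism respects any ring of coefficients.
\end{lemma}
\begin{proof}
Only $z_0=\infty$ needs an argument. Let $\mathcal O$ and $S$ be the strict henselizations of $\PP^1$ at $\infty$ and of $\PP^1\times\A^1$ at $(\infty,0)$, and put $\varpi=1/z$. The two maps induce homomorphisms $\iota_1,\iota_2:\mathcal O\to S$. They are congruent modulo $v\varpi^2$, since $1/(z+v)=\varpi/(1+v\varpi)$.

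Let $\mathcal O'=\mathcal O[\pi]$ be the ring of integers of the Galois extension cut out by $\Fc$, with uniformizer $\pi$ and group $G$. We may assume that $G\ne1$. Let $g$ be the minimal polynomial of $\pi$, and let $i$ be the largest index with $G_i\ne1$ in the lower numbering. The hypothesis says that
\[D:=\sum_{j=0}^i|G_j|\le2|G|.\]
We have
\[g(\pi+\pi^{i+1}X)=\prod_{\gamma\in G}(\pi-\gamma\pi+\pi^{i+1}X)=\pi^Dg_1(X),\]
where $g_1\in\mathcal O'[X]$, $g_1(0)=0$, and $g_1'(0)$ is a unit.

Put $S_j=\mathcal O'\otimes_{\mathcal O,\iota_j}S$. Since $\pi^D$ divides $\varpi^2$, we have $(\iota_2g)(\pi+\pi^{i+1}X)=\pi^D(g_1+vg_2)(X)$ for some $g_2\in S_1[X]$. By Hensel's lemma, $g_1+vg_2$ has a root in $vS_1$. This defines an $S$-homomorphism $S_2\to S_1$ which is the identity modulo $v$. Over $\varpi\ne0$ it is a morphism of connected \'etale $G$-covers. It is equivariant over $v=0$, hence everywhere. So the two $G$-torsors are isomorphic, and so are the two sheaves.
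\end{proof}

Let $\Fc_1,\dots,\Fc_E$ be sheaves and let $U\subset\overline\F_q^{\,E}$ be a linear subspace. For $J\subset\{1,\dots,E\}$, let $\pi_J$ be the projection to the coordinates in $J$. A \emph{special subspace} for $U$ and $(\Fc_a)$ is an affine subspace
\[U+\pi_J^{-1}(\xi),\qquad \xi\in\prod_{a\in J}\Sing(\Fc_a).\]
A \emph{flat} is a nonempty intersection of special subspaces. The whole space is a flat, and the number of flats is bounded independently of $U$. If $U$ and the external product of the $\Fc_a$ are defined over a finite field $k$, the Galois group permutes the flats. The smallest flat containing a $k$-point is then defined over $k$.

\begin{proposition}\label{prop:lisse}
Assume that the $\Fc_a$ have breaks at most $1$ at $\infty$, and let $l$ be a linear form. Let $Y$ be an affine subspace and $u^0\in Y$. Suppose that every special subspace containing $u^0$ contains $Y$. Then the complex on $Y$ with stalks
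\[R\Gamma_c\Big(U,\ \Lc_{\psi(l(z))}\otimes\bigotimes_a\Fc_a(z_a+u_a)\Big)\qquad(u\in Y)\]
is lisse at $u^0$.
\end{proposition}
\begin{proof}
After twisting by the lisse sheaf $\Lc_{\psi(l(u))}$, we can absorb $l$ into the $\Fc_a$. Choosing integral models and reducing modulo powers of $\ell$, we may work with finite coefficients. Extend each $\Fc_a$ by zero to $\PP^1$. Let $\overline U$ be the closure of $U$ in $(\PP^1)^E$, on which $U$ acts by translations. Our complex is the direct image of $\Kc=\bigotimes_a\Fc_a(z_a+u_a)$ under the proper map $\overline U\times Y\to Y$.

We show that, \'etale locally at each closed point $(z^0,u^0)$, the sheaf $\Kc$ is pulled back from $\overline U$. Let $J$ be the set of $a$ such that $z^0_a\ne\infty$ and $z^0_a+u^0_a\in\Sing(\Fc_a)$. Since $\pi_J(U)$ is closed in $\A^J$, it contains $\pi_J(z^0)$. Hence $u^0$ lies in the special subspace $U+\pi_J^{-1}(\pi_J(z^0+u^0))$, and so does all of $Y$. We can therefore write
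\[u-u^0=w(u)+v(u),\qquad w(u)\in U,\quad\pi_J(v(u))=0\qquad(u\in Y),\]
with affine maps $w,v$ vanishing at $u^0$. The substitution $z\mapsto z-w(u)$ turns $\Kc$ into $\bigotimes_a\Fc_a(z_a+u^0_a+v_a(u))$. The factors with $a\in J$ do not involve $u$. By Lemma \ref{lem:transl}, the others are locally isomorphic to $\Fc_a(z_a+u^0_a)$.

Hence $\Kc$ is locally acyclic over a neighborhood of $u^0$, and its proper direct image is lisse there \cite[Th.\ finitude, 2.16 and Appendice]{SGA}.
\end{proof}

\section{Reduction to mean squares}\label{sec:reduction}

\subsection{Strategy and comparison with other approaches}
By \eqref{eq:W}, the average in Theorem \ref{thm:products} is a sum over $s$ polynomials of degree $<n$ adding up to zero. For a sum over one polynomial, the argument of \cite{SS} rests on the fact that the vanishing cycles are supported on a very small set. With several polynomials, the corresponding set has large dimension and depends on the position of the roots of $P$.

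We do not compute vanishing cycles. Instead, we split the sum according to the values of the polynomials at an auxiliary point $\beta$. By Proposition \ref{prop:lisse}, every resulting term is controlled by a mean square. One of these mean squares is estimated in Section \ref{sec:products}. The others involve sums over fewer polynomials, which allows an induction.

\subsection{The reduction}
Let $1\le n\le e$, let $\Gc_1,\dots,\Gc_s$ be moderate sheaves over $\F_q$, and put $f(y)=\prod_jt_{\Gc_j}(y_j)$ for $y\in R^s$. By Proposition \ref{prop:FT}, the function $\check f$ is also a product of trace functions of sheaves with breaks at most $1$ at $\infty$, up to a sign depending only on $k$. Both $f$ and $\check f$ are bounded.

A \emph{lattice} over a finite extension $k_0$ of $\F_r$ is a submodule $B\subset k_0[T]^s$ with torsion-free quotient. After extending scalars to $k\supset k_0$, let $B_R$ be its image in $R^s$. Let $B_n\subset B_R$ be the space of elements of $B$ with all coordinates of degree $<n$. For $\beta\in k$, put
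\[B_{n,\beta}=\{y\in B_n:y(\beta)=0\}=(T-\beta)B_{n-1}.\]
Fix a lattice $L$ over $\F_r$. For a lattice $B\subset L$ over $k_0$, define
\begin{align*}
\Mc(B)&=\sum_{b\in L_n/B_n}\Big|\sum_{y\in B_n}f(b+y)\Big|^2,\\
\Ec(B,\beta)&=\sum_{b\in L_n/B_n}\ \E_{y'\in B_R}\Big|\sum_{y\in B_{n,\beta}}f(b+y'+y)\Big|^2.
\end{align*}

\begin{proposition}\label{prop:reduction}
Suppose that for every $k_0$ and every lattice $B\subset L$ over $k_0$, we have $\Ec(B,\beta)\ll Q^w$ for all $k\supset k_0$ and all $\beta\in k$ with $\beta^q\ne\beta$. If $L$ has rank $d_0$, then
\[\Big|\sum_{y\in L_n}f(y)\Big|^2\ll Q^{w+d_0(d_0+2)}.\]
\end{proposition}
\begin{proof}
The left-hand side is $\Mc(L)$. We prove $\Mc(B)\ll Q^{w+d(d+2)}$ for all lattices $B\subset L$, by induction on the rank $d$ of $B$. We may assume that $Q$ is large. For $d=0$ we have $\Mc(B)=\Ec(B,\beta)$.

Let $d\ge1$. The lattice $B$ has a reduced basis $(b_i)$, meaning that $\deg\sum g_ib_i=\max\deg(g_ib_i)$ for all polynomials $g_i$. Omitting the $b_i$ of degree $\ge n$ does not change $B_n$. So we may assume that $B_n$ generates $B$.

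Let $b$ run over a linear complement of $B_n$ in $L_n$. Let $\beta\in k$ with $\beta^q\neq\beta$, to be chosen later, and put
\[U=B_{n,\beta},\qquad\Phi(b,z)=\sum_{y\in B_n}f(b+y)\psi(z\cdot y).\]
We have $[B_n:U]\le Q^d$. For any $y_0\in B_n$, orthogonality gives
\begin{equation}\label{eq:split}
\sum_{y\in B_n}f(b+y)=[B_n:U]\sum_{y\in U}f(b+y_0+y)-\sum_{0\ne z\in U^\perp/B_n^\perp}\psi(-z\cdot y_0)\Phi(b,z).
\end{equation}

\emph{The first term.} Consider the special subspaces of $R^s\otimes\overline k=\overline k^{\,se}$ for $U$ and the sheaves defining $f$. Their number is bounded. So we can choose a $k$-point $y_0=y_0(b)$ of $B_n$ such that every special subspace containing $b+y_0$ contains $b+B_n$.

If $U+\pi_J^{-1}(\xi)$ is such a subspace, then
\[\pi_J(B_{n-1})\subset\pi_J(B_n)\subset\pi_J(U)=(T-\beta)\pi_J(B_{n-1}),\]
where $T$ acts diagonally on the coordinates. Comparing dimensions gives $\pi_J(B_{n-1})=\pi_J(B_n)$. This space is therefore stable under $T$, so it equals $\pi_J(B_R)$. Hence the special subspace contains $b+B_R$.

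By Proposition \ref{prop:lisse}, the complex on $B_R$ with trace function $y'\mapsto\sum_{y\in U}f(b+y'+y)$ is lisse at $y_0$. We apply Lemma \ref{lem:family} with $Y=B_R$ and with $Z$ the variety of pairs $(b,\beta)$. Since $\sum_\beta\Ec(B,\beta)\ll Q^{w+1}$, we obtain, uniformly in $\beta$,
\begin{equation}\label{eq:first}
\sum_b\Big|\sum_{y\in U}f(b+y_0(b)+y)\Big|^2\ll Q^{w+1}.
\end{equation}

\emph{The other terms.} By \eqref{eq:poisson}, $|\Phi(b,z)|$ is a fixed power of $Q$ times the modulus of
\begin{equation}\label{eq:dual}
\sum_{x\in B_n^\perp}\check f(z+x)\psi(-b\cdot x).
\end{equation}
Consider the flats $F$ for $B_n^\perp$ and the sheaves defining $\check f$. They do not depend on $b$, $\beta$ or $k$. The linear span of $F$ contains $B_n^\perp$, so its annihilator $D_F$ lies in $B_n$. Let $B^F\subset B$ be the smallest lattice containing $D_F$, over the field of definition of $F$.

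For all but finitely many $\beta$, the values at $\beta$ of the elements of $D_F$ span a space of dimension $\rank B^F$. They then include all the values of $B^F$ at $\beta$. We choose $\beta$ so that this holds for every flat. Thus
\begin{equation}\label{eq:beta}
D_F\subset B^F_n\subset D_F+U.
\end{equation}

Let $z\in U^\perp\setminus B_n^\perp$ be a $k$-point, and let $F$ be the smallest flat containing it. Since $z$ annihilates $D_F$ and $U$, it annihilates $B^F_n$ by \eqref{eq:beta}. Hence $B^F\ne B$, so $B^F$ has rank at most $d-1$.

The affine space $Y_F=F\cap(B^F_n)^\perp$ contains $z$. It has codimension at most $1$ in $(B^F_n)^\perp$, because $F$ has codimension at most $1$ in its span $D_F^\perp\supset(B^F_n)^\perp$. By Parseval's identity and the induction hypothesis,
\[\sum_b\E_{z'\in Y_F}|\Phi(b,z')|^2\le Q\sum_b\E_{z'\in(B_n^F)^\perp}|\Phi(b,z')|^2=Q\,\Mc(B^F)\ll Q^{w+d^2}.\]
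This holds over every finite extension of the field of definition of $F$. For each $b$, the complex on $Y_F$ attached to \eqref{eq:dual} is lisse at $z$, by Proposition \ref{prop:lisse}. There are finitely many flats, so Lemma \ref{lem:family} gives, uniformly in $z$,
\begin{equation}\label{eq:second}
\sum_b|\Phi(b,z)|^2\ll Q^{w+d^2}.
\end{equation}

Combining \eqref{eq:split}, \eqref{eq:first} and \eqref{eq:second} by the triangle inequality in $\ell^2$, we get $\Mc(B)\ll Q^{2d}Q^{w+d^2}$.
\end{proof}

As a first application, we recover a form of the upper bound of \cite[Theorem 1.3]{SS}.

\begin{corollary}\label{cor:SS}
Let $\Gc$ be moderate, of rank at most $\varrho$ and conductor at most $c$. Over $\F_q$, for $1\le n\le e$,
\[\Big|\sum_{y\in V_n}t_\Gc(y)\Big|\le\varrho^e(Ce/n)^n\,r^{(n+3)/2},\]
where $C$ depends only on $c$.
\end{corollary}
\begin{proof}
Take $s=1$ and $L=\F_r[T]$, so that $B$ is $0$ or $L$. We have $\Ec(0,\beta)\le Q^n\|f\|_\infty^2$, and $\Ec(L,\beta)\le Q^n\|\check f\|_\infty^2$ by Parseval's identity. So the sum is $\ll Q^{(n+3)/2}$ over every $k$. Apply Lemma \ref{lem:mean} to a point, and Lemma \ref{lem:betti}.
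\end{proof}

\section{Sums of products (Theorem \ref{thm:products})}\label{sec:products}

Let $t_j(x)=t_\Fc^*(x+u_j)$, with the same conjugations as in the theorem. It is the trace function of a translate $\Fc_j$ of $\Fc$ or $\Fc^\vee$. We apply Section \ref{sec:reduction} with
\[\Gc_j=\hat\Fc_j,\qquad L=\{y\in\F_r[T]^s:y_1+\dots+y_s=0\}.\]
Then $\check f(x)=\pm\prod_jt_j(x_j)$, and \eqref{eq:W} gives, for $k=\F_r$,
\begin{equation}\label{eq:start}
\Big|\E_x\prod_jW^*(x+u_j)\Big|=N^{-s/2}\Big|\sum_{y\in L_n}f(y)\Big|.
\end{equation}
For $s=1$ this is at most $\varrho(\Fc)N^{-1/2}$, so we assume $s\ge2$. We must bound $\Ec(B,\beta)$. We write $\one=(1,\dots,1)$.

\subsection{The local estimate}
Let $\kappa_0$ be a finite extension of $\F_q$. Let $A,B\subset\kappa_0^s$ be subspaces with $A=B^\perp$ and $\one\in A$. Over a finite extension $\kappa/\kappa_0$ and for $b,z\in\kappa^s$, put
\[\Psi(b,z)=\frac1{|B|}\Big|\sum_{y\in B}f(b+y)\psi(z\cdot y)\Big|^2=\frac1{|A|}\Big|\sum_{x\in A}\check f(z+x)\psi(-b\cdot x)\Big|^2.\]

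A \emph{cell} is a set $(b^0+A'^\perp)\times(z^0+B'^\perp)$, where $A'\subset A$ and $B'\subset B$ are subspaces and $\one\in A'$. We write $a'=\dim A'$ and $b'=\dim B'$. The cell is \emph{paired} if there is a partition of $\{1,\dots,s\}$ into pairs such that
\begin{itemize}
\item $A'=A=\{x: x_i=x_j\text{ for every pair }\{i,j\}\}$ and $B'=B$;
\item $z^0_i+u_i=z^0_j+u_j$ for every pair $\{i,j\}$.
\end{itemize}
We attach to a cell the number
\[\sigma=\begin{cases}s/2&\text{if it is paired},\\ \max\big(a',\ b',\ (a'+b'+1)/2\big)&\text{otherwise}.\end{cases}\]
In both cases $\sigma\ge\max(a',b')$.

\begin{lemma}\label{lem:local}
There is a finite set of cells over $\overline\kappa_0$ with the following property. Every $(b,z)\in\kappa^s\times\kappa^s$ with $\one\cdot b=0$ lies in one of them which is defined over $\kappa$ and satisfies
\[\Psi(b,z)\ll|\kappa|^{a'+b'-\sigma}.\]
\end{lemma}
\begin{proof}
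\emph{Step 1: the bound holds for the mean $\mu$ of $\Psi$ over any cell.}
By Parseval's identity, the mean of $\Psi(b,z)$ over all $z\in\kappa^s$ is at most $\|f\|_\infty^2$. Since $\Psi\ge0$, it follows that $\mu\ll|\kappa|^{b'}$. In the same way $\mu\ll|\kappa|^{a'}$. It remains to prove $\mu\ll|\kappa|^{a'-1/2}$ for an unpaired cell with $a'=b'$.

Expanding the square gives
\[\Psi(b,z)=\sum_{x\in A,\ y\in B}\psi(z\cdot y-b\cdot x)\prod_{j=1}^s\omega_j(x_j,y_j),\]
where $\omega_j(x,y)=\E_{v\in\kappa}\,t_j(v+x)\overline{t_j(v)}\psi(-vy)$. Averaging over the cell keeps only the terms with $x\in A'$ and $y\in B'$. By Lemma \ref{lem:complete}(1), a term is $\ll|\kappa|^{-|J|/2}$, where $J=\{j:(x_j,y_j)\ne0\}$.

The vectors of $A'$ and of $B'$ supported in $J$ form two orthogonal subspaces of $\kappa^J$. The sum $d_J$ of their dimensions is thus at most $\min(|J|,2a')$. The terms with a given $J$ contribute $\ll|\kappa|^{d_J-|J|/2}$, and the exponent is at most $a'-1/2$ unless $d_J=|J|=2a'$. In that case $\one\in A'$ is supported in $J$. Hence $a'=b'=s/2$, $A'=A$ and $B'=B$.

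In this last case it suffices to prove, for $(b,z)$ in the cell, that
\begin{equation}\label{eq:local}
\sum_{x\in A}\psi(-b\cdot x)\prod_jt_j(z_j+x_j)\ll|A||\kappa|^{-1/2}.
\end{equation}
Suppose that some coordinate $x_i$ differs from all the others as a linear form on $A$. Then all but $O(|A|/|\kappa|)$ points $x\in A$ satisfy $(x+z+u)_i-(x+z+u)_j\notin\Delta$ for every $j\ne i$. Summing along the lines in the direction $\one$ and using Lemma \ref{lem:complete}(2), we get \eqref{eq:local}.

Otherwise each coordinate form occurs at least twice. These forms span a space of dimension $s/2$. So each occurs exactly twice, and $A$ is defined by a partition into pairs. The sum in \eqref{eq:local} is then a product of one-variable sums, one for each pair. The cell is unpaired, so $z_i+u_i\ne z_j+u_j$ for some pair. Now \eqref{eq:local} follows from Lemma \ref{lem:complete}(1).

\emph{Step 2: individual values.}
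Given $(b,z)$, let $F_1$ be the intersection of $\one^\perp$ with the smallest flat for $B$ and $(\Gc_j)$ containing $b$. Let $F_2$ be the smallest flat for $A$ and $(\Fc_j)$ containing $z$. Then $F_1\times F_2$ is a cell defined over $\kappa$, and it belongs to a fixed finite set.

Use the second expression for $\Psi$. By Step 1, Proposition \ref{prop:lisse} and Lemma \ref{lem:family} with $Z=F_1$ and $Y=F_2$, the mean of $\Psi(\cdot,z)$ over $F_1$ satisfies the stated bound. This holds over $\kappa$ and all its finite extensions. Now use the first expression. By Proposition \ref{prop:lisse}, the corresponding complex on $F_1$ is lisse at $b$. Lemma \ref{lem:mean} gives the bound at $b$, and the constant is uniform by Lemma \ref{lem:betti}.
\end{proof}

\subsection{Counting points in cells}
Let $B\subset L$ be a lattice over $k_0$, let $\beta\in k$ with $\beta^q\ne\beta$, and put $U=B_{n,\beta}$. We have $B_R=\prod_vB_v$ with $B_v\subset k_v^s$. Each $B_v$ is obtained by extension of scalars from one of finitely many subspaces, attached to the factors $\kappa_0$ of $\F_q\otimes k_0$. So Lemma \ref{lem:local} applies uniformly to the functions $\Psi_v$ attached to the $B_v$. Parseval's identity on $B_R$ gives
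\[\Ec(B,\beta)=\frac{|U|^2}{|B_R|}\sum_{b\in L_n/B_n}\ \sum_{z\in U^\perp/B_R^\perp}\ \prod_v\Psi_v(b_v,z_v).\]

Sort the pairs $(b,z)$ according to the cells given by Lemma \ref{lem:local} at each $v$. There are boundedly many classes, and we fix a nonempty one. Put
\[A'=\prod_vA'_v,\quad B'=\prod_vB'_v,\quad X=V_m^s\cap A',\quad Y=U\cap B',\quad\Sigma=\sum_v[k_v:k]\sigma_v.\]
On this class $\prod_v\Psi_v\ll|A'||B'|Q^{-\Sigma}$. The numbers of possible $b$ and $z$ are at most
\[\frac{|(V_m^s+A')^\perp|}{|B_n|}=\frac{Q^{sn}|X|}{|A'||B_n|}\qquad\text{and}\qquad\frac{|B_R|}{|U+B'|}=\frac{|B_R||Y|}{|U||B'|}\]
respectively. Since $|U|\le|B_n|$, the class contributes to $\Ec(B,\beta)$ an amount
\begin{equation}\label{eq:class}
\ll Q^{sn+\dim X+\dim Y-\Sigma}.
\end{equation}

\begin{lemma}\label{lem:dim}
We have $\dim X+\dim Y\le\Sigma-g$, where $g=\lfloor\min(m,n)/(4s)\rfloor$.
\end{lemma}
\begin{proof}
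Extend scalars to $\overline k$, and let $\Omega$ be the set of roots of $P$. Each $\alpha\in\Omega$ lies above one $v$ and inherits its cell. Let $A'_\alpha,B'_\alpha\subset\overline k^s$ be the resulting subspaces and $a_\alpha,b_\alpha$ their dimensions. We have $\Sigma=\sum_\alpha\sigma_\alpha$.

Elements of $X$ and $Y$ take their values at $\alpha$ in $A'_\alpha$ and $B'_\alpha$. A polynomial of degree $<d$ is determined by any $d$ values. So for \emph{every} partition $\Omega=\Omega_1\sqcup\Omega_2$ with $|\Omega_1|=m$ and $|\Omega_2|=n$,
\begin{equation}\label{eq:MDS}
\dim X\le\sum_{\alpha\in\Omega_1}a_\alpha\le\sum_{\alpha\in\Omega_1}\sigma_\alpha,\qquad\dim Y\le\sum_{\alpha\in\Omega_2}b_\alpha\le\sum_{\alpha\in\Omega_2}\sigma_\alpha.
\end{equation}
This settles the case $g=0$. Assume $g\ge1$, so that $m,n\ge8$. We must gain $g$ in \eqref{eq:MDS}. For $2\le j\le s$, let $\Pi_j$ be the set of roots whose cell is paired, with $\{1,j\}$ among the pairs. Let $\mathbf e_1,\dots,\mathbf e_s$ be the standard basis. For $\alpha\in\Pi_j$, the space $B'_\alpha$ contains $\mathbf e_1-\mathbf e_j$ and lies in the hyperplane $y_1+y_j=0$.

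\emph{Case 1: at least $2g$ roots are unpaired.} Such a root has $\sigma_\alpha-a_\alpha\ge1/2$ or $\sigma_\alpha-b_\alpha\ge1/2$. Since $2g\le\min(m,n)$, we can choose the partition so that $2g$ of these roots each lie on a side where they gain $1/2$.

\emph{Case 2: two distinct sets $\Pi_i$ and $\Pi_j$ have at least $g$ elements.} Choose $G\subset\Pi_i$ and $G'\subset\Pi_j$ of size $g$, and a partition with $G\subset\Omega_2$ and $G'\subset\Omega_1$. Let $y\in Y$ vanish on $\Omega_2\setminus G$. Then $y_1+y_j$ vanishes at the $n$ points of $(\Omega_2\setminus G)\cup G'$, so it is zero. For $\alpha\in G$, this confines $y(\alpha)$ to a proper subspace of $B'_\alpha$, because $\mathbf e_1-\mathbf e_i\in B'_\alpha$. Hence $\dim Y\le\sum_{\Omega_2}b_\alpha-g$.

\emph{Case 3: neither of the above holds.} Then some $j$ has
\[|\Pi_j|\ge e-sg\ge e-\tfrac14\min(m,n)\ge n.\]
Choose $\Omega_2\subset\Pi_j$. We claim that $\dim Y\le\sum_{\Omega_2}(b_\alpha-1)$, which gains $n\ge g$.

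If not, some nonzero $y\in Y$ has $y(\alpha)$ proportional to $\mathbf e_1-\mathbf e_j$ for all $\alpha\in\Omega_2$. Then $y$ is a polynomial multiple of $\mathbf e_1-\mathbf e_j$. Since $B$ has torsion-free quotient, it contains $\mathbf e_1-\mathbf e_j$. So $U$ contains $(T-\beta)V_{n-1}(\mathbf e_1-\mathbf e_j)$.

Take $(b,z)$ in our class. As $z\in U^\perp$, the element $(T-\beta)(z_1-z_j)$ lies in $V_{n-1}^\perp=V_{m+1}$. It is thus represented by a polynomial $h$ of degree at most $m$. Put $\phi=h/(T-\beta)$ and $u=u_j-u_1\in\F_r[T]/(P)$. By the definition of a paired cell, $\phi(\alpha)=u(\alpha)$ for all $\alpha\in\Pi_j$.

Let $\phi_1$ be obtained from $\phi$ by raising its coefficients to the power $r$. Then $\phi_1(\alpha^r)=u(\alpha^r)$ for $\alpha\in\Pi_j$. So $\phi$ and $\phi_1$ agree at $2|\Pi_j|-e\ge m+n/2>m+1$ points or more. The numerator of $\phi-\phi_1$ has degree at most $m+1$, whence $\phi=\phi_1$. Since $\beta^r\ne\beta$, the function $\phi$ has no finite pole. It is therefore a polynomial over $\F_r$ of degree $<m$. It agrees with $u$ at a root of the irreducible polynomial $P$, so $u\in V_m$. This contradicts the hypothesis of Theorem \ref{thm:products}.
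\end{proof}

\subsection{Conclusion}
By \eqref{eq:class} and Lemma \ref{lem:dim}, Proposition \ref{prop:reduction} applies with $w=sn-g$ and $d_0=s-1$. Over every $k$, it gives
\[\Big|\sum_{y\in L_n}f(y)\Big|^2\ll Q^{sn-g+s^2-1}\le Q^{sn+s^2-\min(m,n)/(4s)}.\]
The sum is the trace of Frobenius on the cohomology of an affine space of dimension at most $sn$. The coefficients are a product of $se$ pullbacks by linear forms of sheaves of rank $\varrho(\Fc)$ and conductor at most $3c^2$. Lemma \ref{lem:mean} for a point and Lemma \ref{lem:betti} now give, for $k=\F_r$,
\[\Big|\sum_{y\in L_n}f(y)\Big|\le\big(\varrho(\Fc)^e(Ce/n)^n\big)^s\,N^{s/2}\,r^{s^2/2-\min(m,n)/(8s)}.\]
With \eqref{eq:start}, this proves Theorem \ref{thm:products}.\qed

\section{Moments and limit law (Theorems \ref{thm:qual} and \ref{thm:quant})}

In this section, implied constants depend only on $s$ and $c$. We write $t=t_\Fc$.

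\subsection{A criterion for Gaussian moments}
We use a variant of the usual moment computation for dependency graphs (see \cite{Jan}).

\begin{lemma}\label{lem:moments}
Let $(X_u)_{u\in J}$ be $M$ complex random variables bounded by $K\ge1$. Let $\sim$ be a reflexive symmetric relation on $J$ in which each element is related to at most $K$ elements. Assume that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\E\prod_{j=1}^sX^*_{u_j}|\le\delta$ whenever $u_1\not\sim u_j$ for all $j\ne1$;
\item the variables $\Gamma=\frac1M\sum_{u\sim u'}X_u\overline{X_{u'}}$ and $\Gamma'=\frac1M\sum_{u\sim u'}X_uX_{u'}$ satisfy $\E|\Gamma-1|\le\tau$ and $\E|\Gamma'-\E\Nc^2|\le\tau$.
\end{enumerate}
Then the mixed moments of order $s$ of $M^{-1/2}\sum_uX_u$ differ from those of $\Nc$ by
\[O\big(M^{s/2}\delta+K^{2s}(M^{-1/2}+\tau)\big).\]
\end{lemma}
\begin{proof}
Expand the moment. Attach to $(u_1,\dots,u_s)$ the graph on $\{1,\dots,s\}$ that joins $i\ne j$ when $u_i\sim u_j$. Tuples with an isolated vertex contribute at most $M^{s/2}\delta$. There are $O(K^sM^{(s-1)/2})$ tuples with fewer than $s/2$ components, and they contribute $O(K^{2s}M^{-1/2})$.

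For the remaining tuples, the graph is a perfect matching. For each matching, add the tuples whose graph strictly contains it. These have fewer than $s/2$ components, so the cost is again $O(K^{2s}M^{-1/2})$. The contribution of the matching becomes the expectation of a product of $s/2$ factors among $\Gamma,\Gamma',\overline{\Gamma'}$. These are bounded by $K^3$. By (ii), we may replace them by the corresponding second moments of $\Nc$, with error $O(K^{2s}\tau)$. By Wick's formula, the sum over matchings is then the moment of $\Nc$.
\end{proof}

To check (ii), we use the following consequence of Parseval's identity. For a function $g$ on a finite abelian group $G$ and a subset $J\subset G$,
\begin{equation}\label{eq:parseval}
\E_x\Big|\sum_{u\in J}g(x+u)\Big|^2\le|J|\,|G|\max_{\lambda\in\hat G}|\E\,g\overline\lambda|^2.
\end{equation}
For the real type we have $\Gamma'=\Gamma$, so $\Gamma'$ needs attention only for the complex type.

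\subsection{Small sets}
Let $|I|\le q^{1/(s+1)}$. Take $J=I$ and $X_u=t(x+u)$, and let $u\sim u'$ mean that $u-u'\in\Delta$. Then $K\ll1$, and $\delta\ll q^{-1/2}$ by Lemma \ref{lem:complete}(2).

Split $\Gamma$ and $\Gamma'$ according to the value $a\in\Delta$ of $u-u'$. Apply \eqref{eq:parseval} to $g(x)=t(x+a)t^*(x)$, with $|t|^2$ replaced by $|t|^2-1$. By Lemma \ref{lem:complete}(1), we may take $\tau\ll|I|^{-1/2}$. Since $|I|^{s/2}q^{-1/2}\le|I|^{-1/2}$, Lemma \ref{lem:moments} proves Theorem \ref{thm:quant}(1).

\subsection{Unions of intervals}
Assume \eqref{eq:hyp}. By the previous case, we may suppose that $|I|>q^{1/(s+1)}$. Let $\lambda=1/(100s^3)$ and $\eta\le\lambda$. Since $r\le N^\eta$, we have $\lambda n\ge1$. Put
\[d=\lceil\lambda n\rceil\le2\lambda n,\qquad m'=m-d,\qquad n'=n+d\le2n.\]
From $|I|=Mr^m$ we get $m+\eta n>e/(s+1)\ge n/(2s)$. Hence $\min(m',n')\ge n/(4s)$.

The set $I$ is a union of $M'=Mr^d$ cosets of $V_{m'}$, and $N^\lambda\le M'\le N^{3\lambda}$. Let $J\subset G=\F_q/V_{m'}$ be the set of these cosets, and let $W'(x)=\tilde S(t,V_{m'}+x)$. Then
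\[\tilde S(t,I+x)=M'^{-1/2}\sum_{u\in J}W'(x+u).\]
We apply Lemma \ref{lem:moments} to $X_u=W'(x+u)$, with equality as the relation. By \eqref{eq:hyp}, each of $r$, $\varrho(\Fc)^e$ and $(Ce/n')^{n'}$ is $N^{O(\eta)}$. Theorem \ref{thm:products} therefore allows
\[\delta=N^{O(\eta)-1/(32s^2)}.\]
By \eqref{eq:W} and Corollary \ref{cor:SS}, applied to $\hat\Fc\otimes\Lc_{\psi(xY)}$, we may take $K=N^{O(\eta)}$.

It remains to check (ii). The characters of $G$ are $x\mapsto\psi(\xi x)$ with $\xi\in V_{n'}$. By \eqref{eq:W}, the Fourier coefficients at $\xi$ of $|W'|^2$ and of $W'^2$ are
\[r^{-n'}\sum_{y\in V_{n'}}\hat t_{\Hc_1}(y)\overline{\hat t_{\Hc_2}(y)},\]
where $\Hc_1=\Fc\otimes\Lc_{\psi(-\xi X)}$, and $\Hc_2$ is $\Fc$ and $\Fc^\vee$ respectively.

Consider $\mathcal Hom(\hat\Hc_2,\hat\Hc_1)$ on the open set where both sheaves are lisse. It is pure of weight $0$ and geometrically semisimple, with breaks at most $1$ at $\infty$. If it has a constituent $\Lc_{\psi(aY)}$, then $\Hc_1\cong[+a]^*\Hc_2$ geometrically, by Fourier inversion. Recall that $\Hc_2=\Fc^\vee$ is needed only for the complex type. So Definition \ref{def:adm} forces $a=\xi=0$ and $\Hc_2=\Fc$. In that case we pass to the endomorphisms of trace zero, which amounts to replacing $|W'|^2$ by $|W'|^2-1$.

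Extending by zero, we get in all cases a moderate sheaf of rank at most $\varrho(\Fc)^2$ and of bounded conductor. The omitted points change the sum by $O(1)$. By Corollary \ref{cor:SS}, all Fourier coefficients of $|W'|^2-1$, and those of $W'^2$ for the complex type, are $\ll N^{O(\eta)}|G|^{-1/2}$. By \eqref{eq:parseval}, we may take $\tau\ll N^{O(\eta)}M'^{-1/2}$.

Since $3s\lambda/2-1/(32s^2)\le-\lambda$, the error in Lemma \ref{lem:moments} is $\ll N^{O(\eta)-\lambda/2}$. This is $\ll N^{-\eta}$ if $\eta$ is small enough in terms of $s$ and $c$. Theorem \ref{thm:quant} is proved.\qed

\subsection{Proof of Theorem \ref{thm:qual} and Corollary \ref{cor:lex}}
Fix $s$. Under (a), the hypothesis of Theorem \ref{thm:quant}(1) eventually holds. Under (b), we have $N\to\infty$ and \eqref{eq:hyp} eventually holds. So all moments converge to those of $\Nc$. A Gaussian law is determined by its moments, and Theorem \ref{thm:qual} follows.

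For the corollary, take $m=0$ if $H<p^2$. Otherwise choose $m$ with $p\le H/p^m<p^2$. Then $[0,H)$ is the union of fewer than $p^2$ cosets of $V_m$ and of a set with at most $H/p$ elements. Theorem \ref{thm:qual}(b) applies to the first part. By \eqref{eq:parseval} and the bound $\|\hat t\|_\infty\ll1$, the sum over the second part has mean square $O(H/p)=o(H)$.\qed

\section{Examples: admissible families}\label{sec:examples}

\subsection{A criterion}

\begin{proposition}
Let $\Fc$ be a geometrically irreducible middle extension, pure of weight $0$, with $1\le|\Sing(\Fc)|<p$. It is admissible in each of the following cases:
\begin{enumerate}
\item its breaks at $\infty$ are less than $1$;
\item its breaks at $\infty$ are at most $1$, its determinant is tame at $\infty$, and $p\nmid\rank\Fc$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $[+a]^*\Fc\otimes\Lc_{\psi(bX)}$ is geometrically isomorphic to $\Fc$ or $\Fc^\vee$. Then $\Sing(\Fc)$ is invariant under translation by $a$, so $a=0$. If $b\ne0$, then $\Fc\otimes\Lc_{\psi(bX)}$ has all its breaks at $\infty$ equal to $1$ in case (1), and has wild determinant at $\infty$ in case (2). Both are impossible.
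\end{proof}

This applies to the following trace functions. Changing $O(1)$ values of $t$ by $O(1)$ changes \eqref{eq:RV} by $O(|I|^{-1/2})$, so the values at singular points do not affect the limit law.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item \emph{Multiplicative characters.} Let $\chi\ne1$, and let $g$ be a squarefree polynomial with $1\le\deg g<p$. The Kummer sheaf $\Lc_{\chi(g)}$ is tame and admissible, with $\varrho=\deg g$. It is of real type if $\chi$ is quadratic, and of complex type otherwise.
\item \emph{Kloosterman sums.} By \cite[Theorems 4.1.1 and 11.1]{GKM}, the Kloosterman sheaf of rank $\nu\geq2$ has one finite singularity, at $0$, where inertia acts through a single unipotent block. Its breaks at $\infty$ equal $1/\nu$. So it is admissible, with $\varrho=\nu-1$. For odd $p$, it is of real type if $\nu$ is even and of complex type if $\nu$ is odd.
\item \emph{Coherent families.} A sheaf in the classical case of \cite{PG} has trivial determinant and rank at least $2$. By \eqref{eq:sing}, it is admissible if its breaks at $\infty$ are at most $1$ and $p>\cond\Fc$. Among the examples of \cite[Section 7]{PG}, this includes the hypergeometric sums, the sums $q^{-1/2}\sum_y\psi(xf(y))$, and the hyperelliptic families.
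\end{enumerate}
The theorem of the introduction follows from (a), (b) and Theorem \ref{thm:qual}, since $\varrho=1$ for $\chi$ and for $\Kl_2$.

\subsection{Necessity of the hypotheses}

\begin{proposition}\label{prop:limits}
Let $r\to\infty$ and $1\le m<e$. In each of the following cases, $\tilde S(t,V_m+x)$ does not converge in law to $\Nc$:
\begin{enumerate}
\item $t$ runs over any admissible family, and $e$ is bounded;
\item $t$ is a nontrivial multiplicative character, and $n=1$;
\item $q\equiv2\pmod3$, $3n\le e$, and $t$ is the Birch sum
\[t(x)=q^{-1/2}\sum_{y\in\F_q}\psi_0\big(\tr_{\F_q/\F_r}(\gamma xy+y^3)\big)\]
for a suitable $\gamma\in\F_q^\times$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Parseval's identity, $W$ has bounded mean square over every $k$. Apply Proposition \ref{prop:lisse} with $U=V_m$ and $Y$ the whole space, and then Lemmas \ref{lem:mean} and \ref{lem:betti}. We get $W(x)\ll_{c,e}1$ outside $O_{c,e}(1)$ proper affine subspaces. These contain $O_{c,e}(q/r)$ points of $\F_q$, so every limit law has compact support.

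(2) By \eqref{eq:W}, $W(x)$ is a normalized Gauss sum over $\F_r$, up to a factor of modulus $1$. So $|W(x)|\le1$ for $x\notin V_m$.

(3) Every element of $\F_q$ is a cube. Choose $\gamma_1$ with $\gamma_1^3=1/P'(\theta)$, and put $\gamma=\gamma_1^2$. The substitution $y\mapsto\gamma_1y$ gives $\hat t(y)=\psi(y^3)$. This equals $1$ on $V_n$, since $3(n-1)\le e-2$. By \eqref{eq:W}, we have $W(x)=0$ for $x\notin V_m$.
\end{proof}

By (1) with $m=1$, the condition $\log|I|=o(\log q)$ in Theorem \ref{thm:qual}(a) and in \cite{PG} cannot be replaced by $|I|\le q^\delta$ for any fixed $\delta>0$. Larger sets must therefore satisfy some further hypothesis. For $p>3$ the Birch sheaf has break $3/2$ at $\infty$, so (3) shows that the condition on the breaks cannot be dropped from Theorem \ref{thm:qual}(b).

\end{document}
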